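# Prescribing a fourth order conformal invariant on the standard sphere: how much pinching is needed

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the degree criterion of Djadli, Malchiodi and Ould Ahmedou for prescribing the $Q$-curvature $f$ on $\mathbb S^n$. We prove it when $\max f/\min f$ is at most a constant larger than $2^{2/(n-4)}$, and also under a conformally invariant condition which leaves this ratio unbounded. We show that the best pinching constant exceeds $1$ by a quantity of exact order $1/n$. For $n\ge6$ the criterion fails without pinching, even for Morse functions. The non degeneracy assumption can be weakened but not removed.

## §1. Introduction.

### 1.1. Statement of the problem.

On the standard sphere $(\mathbb S^n,h)$, $n\ge5$, a positive function $f$ is the $Q$-curvature of a conformal metric exactly when one can solve

$$(E)\qquad \mathcal Pu=fu^{\tau},\qquad u>0 .$$

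Here $\tau=\frac{n+4}{n-4}$ and $\mathcal P$ is the Paneitz operator, normalized by $\mathcal P1=1$. Most of our arguments do not depend on the order. Unless otherwise stated, $n\ge3$, $0<\sigma<n/2$, $\mathcal P$ is the normalized conformally covariant operator of order $2\sigma$, and

$$\tau=\frac{n+2\sigma}{n-2\sigma},\qquad q=\tau+1 .$$

Thus $\sigma=2$ is the Paneitz case and $\sigma=1$ is the Nirenberg problem. The function $f$ is smooth and positive, the measure on $\mathbb S^n$ has mass one, and $\Delta_h=-\mathrm{div}\nabla$.

For $P\in\mathbb S^n$ and $t\ge1$, let $\varphi_p$ be the dilation by $t$ in stereographic coordinates sending $P$ to infinity. We identify $(P,t)$ with the point $p=\frac{t-1}{t+1}P$ of the unit ball $B\subset\mathbb R^{n+1}$, and set

$$f_p=f\circ\varphi_p,\qquad \bar f(p)=\int f_p,\qquad G(p)=\int f_p\,x .$$

Extending Chang-Yang [7], Djadli-Malchiodi-Ould Ahmedou [10, Theorem 1.3] solve $(E)$ for $\sigma=2$ under three assumptions:

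- $(H1)$ $f$ is within an unspecified $\varepsilon(n)$ of a constant, in $L^\infty$;
- $(H2)$ $f$ is uniformly non degenerate of order $\alpha\le n$ ($\alpha\le n-1$ for odd $n$), which for $\alpha<n$ is defined by $|G|\ge Ct^{-\alpha}$ for large $t$;
- $(H3)$ $G$ has non-zero degree on a large ball $\{t<t_0\}$.

Explicit forms of $(H1)$ are known for Morse functions. Malchiodi-Mayer [17] ($\sigma=1$) and Tang-Zhou [18] ($\sigma<\frac{n-2}2$) reach the bound $2^{\sigma/(n-2\sigma)}$ for $\max f/\min f$. For $\sigma=1$, Chen-Xu [9] state the larger bound $2^{2/(n-2)}$, but [17] points out a step of that proof which its authors could not verify. The possibility of removing the pinching altogether is raised in [17].

### 1.2. Statement of the results.

Let $\|\cdot\|_{-\sigma}$ be the norm of $H^{-\sigma}(\mathbb S^n)$, and let $e(p)=\|f_p/\bar f(p)-1\|_{-\sigma}$.

**Theorem 1.1.** *There are $\mu>2^{\frac{\sigma}{n-2\sigma}}$, $\varepsilon_*>0$ and $c_*>0$, depending only on $n$ and $\sigma$, such that $(E)$ has a solution whenever the following hold.*

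- *$(A1)$ Either (a) $\max f/\min f\le\mu$, or (b) $|G|\le\varepsilon_*\bar f$ on $B$.*
- *$(A2)$ For some sequence $t_j\to\infty$, one has $e^2<c_*|G|/\bar f$ on the spheres $\{t=t_j\}$.*
- *$(A3)$ $\deg(G,\{t<t_j\},0)\ne0$ for all $j$.*

By the John-Nirenberg inequality, (b) holds when $\log f$ is small in BMO. It therefore allows arbitrarily large ratios $\max f/\min f$. Consider next the condition

$$(ND)\qquad \nabla f(P)=0\ \Longrightarrow\ \Delta_hf(P)\neq0 .$$

**Corollary 1.2.** *Assume $(A1)$ and $(ND)$. Then $(E)$ has a solution if $(H3)$ holds. This is the case if $f$ is a Morse function whose Morse indices $m(P,f)$ satisfy*

$$(1.2.1)\qquad \sum_{\nabla f(P)=0,\ \Delta_hf(P)>0}(-1)^{m(P,f)}\ne(-1)^n .$$

When $n<2\sigma+2$, Morse functions satisfying $(ND)$ and (1.2.1) need no assumption like $(A1)$; see [1], [11], [13]. This is false in all other dimensions.

**Theorem 1.3.** *Let $\sigma>\frac12$ and $n\ge2\sigma+2$. If $\eta>0$ is small and $c$ is large, then*

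$$f=\exp\big(-c(1-x_{n+1}^2)(1-\eta x_1)\big)$$

*is a Morse function satisfying $(ND)$ and (1.2.1) for which $(E)$ has no solution.*

Let $\mu^*(n)$ be the supremum of the numbers $\mu$ such that, for $\sigma=2$, the conditions $\max f/\min f\le\mu$, $(ND)$ and $(H3)$ imply that $(E)$ is solvable.

**Theorem 1.4.** *There is an absolute constant $C$ such that, for all $n\ge6$,*

$$2^{\frac2{n-4}}<\mu^*(n)\le e^{\frac C{n-4}} .$$

In the normalization of [10], where $f$ is close to $n(n^2-4)/8$, the best constant in $(H1)$ is thus of exact order $n^2$. Finally, $(A2)$ cannot be dropped.

**Theorem 1.5.** *Let $n=5$, $\sigma=2$. There are functions $f$ arbitrarily close to $1$ in $C^2$, satisfying $(H3)$ and $|G|\ge C_ft^{-4}$ for large $t$, for which $(E)$ has no solution.*

### 1.3. Comments.

The proof in [10, §7] uses $(H2)$ together with the vanishing of $f-f(P)$ to order $\alpha$ at critical points. What it needs is

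$$\|f_p-f(P)\|_2\,\|f_p-f(P)\|_1^{1/2}=o(|G|).$$

This implies $(A2)$, and so does the weaker condition $\|f_p-f(P)\|_2^2=o(|G|)$ of Li [14]. For $\sigma=2$ the bare bound $|G|\ge Ct^{-\alpha}$ implies $(A2)$ if $\alpha<4$ (Remark 5.1). Theorem 1.5 shows that for $\alpha=4$ the vanishing order must be regarded as part of $(H2)$.

Our reduction is a variant of those of [7], [10], [14]. The comparison of level sets with those of the case $f\equiv1$ comes from [17]; we make it quantitative and free it from the Morse assumption. For $\sigma=1$, non-existence for axisymmetric functions with two peaks goes back to Bianchi-Egnell [4] and Bianchi [3]; see also [16]. We follow [3] in first proving that all solutions are symmetric. The axisymmetric functions of those papers are not Morse.

We do not determine $\mu^*(n)$. The gain over $2^{\sigma/(n-2\sigma)}$ is not explicit, and we do not reach the constant stated in [9]. For large $n$ the examples in Theorem 1.4 satisfy $(ND)$ but are not Morse.

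Section 2 collects known facts. Sections 3 to 5 prove the existence results. Section 6 gives a priori information on solutions for symmetric $f$, and sections 7 and 8 prove the non-existence results.

## §2. Preliminaries and background material.

The eigenvalues of $\mathcal P$ on spherical harmonics are $\lambda_0=1<\lambda_1=\tau<\lambda_2<\cdots$. Its inverse $I$ has kernel $c|x-x'|^{2\sigma-n}$. We give $H^\sigma$ the norm $\|u\|^2=\int u\mathcal Pu$. We write $\mathbb H$ for the first order harmonics and $\Pi$ for the orthogonal projection onto $\mathbb H^\perp$.

For $\varphi$ conformal, $T_\varphi u=(u\circ\varphi)|\det d\varphi|^{1/q}$ is an isometry of $H^\sigma$ and of $L^q$. It carries solutions for $f$ to solutions for $f\circ\varphi$. Set $\beta_p=T_{\varphi_p}^{-1}1$ and $\mathcal Z=\{\beta_p\}$. We use the following results.

- The Sobolev inequality $\|u\|_q\le\|u\|$ holds [2].
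- Non-zero weak solutions of $\mathcal Pu=fu_+^\tau$ are smooth and positive. For $f\equiv1$ they are the $\beta_p$ ([8], [15]).
- Solutions satisfy $\int (X\cdot\nabla f)u^q=0$ for every conformal vector field $X$ (see [13]).
- If $(u_k)$ is bounded in $H^\sigma$ and $T_{\varphi_k}u_k\rightharpoonup0$ for every sequence of conformal maps, then $u_k\to0$ in $L^q$ [12].

Give $B$ the hyperbolic metric. The distance from $0$ to $p$ is $d(p)=\log t$, and

$$(2.0.1)\qquad \bar f(p)=\int f\beta_p^q=\int f(x)\Big(\frac{1-|p|^2}{|x-p|^2}\Big)^n,\qquad (1-|p|^2)\nabla\bar f(p)=2nG(p).$$

In particular the hyperbolic norm of $d\bar f$ is $n|G|$.

**Lemma 2.1.** *There are $a_1,a_2>0$ such that, uniformly in $P$,*

$$G(p)=\frac{a_1}t\nabla f(P)+\frac{a_2}{t^2}\Delta_hf(P)\,P+O(t^{-5/2}),\qquad \|f_p-f(P)\|_{-\sigma}\le C\Big(\frac{|\nabla f(P)|}t+t^{-3/2}\Big).$$

**Proof.** In stereographic coordinates centered at $P$ we have $f_p(y)=f(y/t)$ and $x=(2y,1-|y|^2)/(1+|y|^2)$, and the measure is $c(1+|y|^2)^{-n}dy$. For the first formula, expand $f$ to second order with remainder $O(|y|^{5/2})$. For the second, expand to first order with remainder $O(|y|^{3/2})$ and use $L^{2n/(n+2\sigma)}\subset H^{-\sigma}$. The integrals converge because $n\ge3$. $\square$

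## §3. A finite dimensional reduction.

Let $\mathcal G_M$ be the set of continuous $g\ge0$ with $\int g=1$ and $\int_{B(x,\rho)}g\le M\rho^{n-\sigma}$ for all balls. Put $e(g)=\|g-1\|_{-\sigma}$.

**Proposition 3.1.** *Given $M$, there are $e_0,r_0,C>0$ with the following property. If $g\in\mathcal G_M$ and $e(g)\le e_0$, the equation $v=\Pi I(gv^\tau)$ has a unique solution with $\|v-1\|_\infty\le r_0$. It depends continuously on $g$, and $A=\int gv^\tau x$ satisfies*

$$(3.1.1)\qquad \|v-1\|\le Ce(g),\qquad \Big|A-\int gx\Big|\le Ce(g)^2 .$$

*Moreover $\mathcal Pv=gv^\tau-(n+1)A\cdot x$.*

**Proof.** Let $M_gz=I(gz)$. By a dyadic decomposition, $M_g$ is bounded from $C^0$ to a Hölder space, uniformly in $g\in\mathcal G_M$. The Riesz potential of $g$ of order $3\sigma/2$ is also uniformly bounded. Schur's test then gives $\int gz^2\le C\|z\|_{H^{3\sigma/4}}^2$, so $M_g$ is uniformly bounded from $H^{3\sigma/4}$ to $H^\sigma$. If $e(g_j)\to0$, it follows that $M_{g_j}z\to Iz$ in $C^0$ for $z\in C^0$, and in $H^\sigma$ for $z\in H^\sigma$.

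The operator $1-\tau\Pi I$ is invertible, its eigenvalues being $1-\tau$, $1$ and $1-\tau/\lambda_k$ for $k\ge2$. Hence, for $e_0$ small, the Fredholm operators $L_g=1-\tau\Pi M_g$ have uniformly bounded inverses on $C^0$ and on $H^\sigma$. Otherwise there would be unit vectors $z_j$ with $L_{g_j}z_j\to0$ and $e(g_j)\to0$. By the compactness above, a subsequence would converge to a non-zero element of the kernel of $1-\tau\Pi I$.

With $v=1+z$ and $N(z)=(1+z)^\tau-1-\tau z$, the equation reads

$$L_gz=\Pi I(g-1)+\Pi M_gN(z).$$

Since $\|I(g-1)\|_\infty\to0$ as $e(g)\to0$, the contraction principle in $C^0$ gives existence, uniqueness and continuity. In $H^\sigma$ we get $\|z\|\le Ce(g)+Cr_0\|z\|$, which is the first estimate. Since $\int zx=0$,

$$A-\int gx=\tau\int(g-1)zx+\int gN(z)x=O\big(e(g)\|z\|+\|z\|^2\big).$$

The last assertion is the definition of $\Pi$. $\square$

We apply this to $g_p=f_p/\bar f(p)$, and write $v_p$ and $A(p)$. A zero of $A$ yields a solution of $(E)$. With $c_*=1/C$, assumption $(A2)$ gives

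$$(3.1.2)\qquad |A-G/\bar f|<|G|/\bar f\quad\text{on }\{t=t_j\}.$$

In case (a) the $g_p$ are bounded by $\mu$ and $e(p)\to0$ as $t\to\infty$, so $A$ is defined for large $t$. In case (b) it is defined everywhere, by the next Lemma.

**Lemma 3.2.** *There is $M$ such that, if $\varepsilon_*$ is small and $|G|\le\varepsilon_*\bar f$ on $B$, then $g_p\in\mathcal G_M$ and $e(p)\le e_0$ for all $p$.*

**Proof.** For $g=g_p$, (2.0.1) and conformal invariance give $|\log\bar g(a)|\le n\varepsilon_*d(a)$ for $a\in B$. The Poisson kernel at $a=(1-\rho)x$ is at least $c\rho^{-n}$ on $B(x,\rho)$. Thus $\int_{B(x,\rho)}g\le C\rho^{n-n\varepsilon_*}$, and we take $n\varepsilon_*\le\sigma$.

Along any sequence with $\varepsilon_*\to0$, a weak limit of the measures $g$ has Poisson integral $1$, so it is the round measure. By equicontinuity $Ig\to1$ uniformly. Hence $e(g)^2=\int(g-1)I(g-1)\to0$. $\square$

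## §4. Compactness and deformation below the energy of two bubbles.

Let $\Sigma$ be the unit sphere of $H^\sigma$. For $0<f\le1$ set

$$F_f(u)=\int fu_+^q\quad(u\in\Sigma),\qquad \theta=2^{-\frac{2\sigma}{n-2\sigma}}=2^{1-q/2}.$$

The functional $F_f$ is $C^2$, with bounded first and second derivatives. Its critical points at positive levels are multiples of solutions of $(E)$.

**Lemma 4.1.** *Let $F_f(u_k)\to c>\theta$ and $\nabla F_f(u_k)\to0$. Along a subsequence, either $u_k$ converges, or $\|u_k-\beta_{p_k}\|\to0$ with $d(p_k)\to\infty$.*

**Proof.** Choose $\varphi_k$ with $v_k=T_{\varphi_k}u_k\rightharpoonup v\ne0$. We may assume $f\circ\varphi_k\to f_\infty$ almost everywhere, where $f_\infty$ is constant unless $(\varphi_k)$ converges. Then $c\mathcal Pv=f_\infty v_+^\tau$. So $c\|v\|^2\le\|v\|^q$, that is, $\|v\|^2\ge c^{2/(q-2)}>\frac12$.

For $z_k=v_k-v$ we have $\|z_k\|^2\to1-\|v\|^2<\frac12$. The Brezis-Lieb lemma gives

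$$c\|z_k\|^2+o(1)=\int(f\circ\varphi_k)(z_k)_+^q\le\|z_k\|^q .$$

This forces $z_k\to0$. If $f_\infty$ is constant, then $v\in\mathcal Z$. $\square$

The conformal group acts transitively on $\mathcal Z$ by isometries of $H^\sigma$. So $\mathcal Z$ has a uniform tubular neighbourhood $\mathcal U$ in $\Sigma$, with smooth coordinates $(p,z)$:

$$u=\sqrt{1-\|z\|^2}\,\beta_p+z,\qquad z\perp\beta_p,\quad z\perp T_{\beta_p}\mathcal Z,\quad \|z\|<r .$$

The differential of $u\mapsto p$ is bounded. At $(0,0)$ the Hessian of $F_1$ in $z$ is

$$-q\Big(\|\zeta\|^2-\tau\int\zeta^2\Big)\le-q(1-\tau/\lambda_2)\|\zeta\|^2 .$$

For $r$ small, $F_1$ is thus uniformly concave in $z$. When $f\ge\theta$ and $r$ is small, the same holds for $F_f$ at large $t$, because $f_p-f(P)$ is bounded and tends to $0$ in $L^{n/2\sigma}$.

**Lemma 4.2.** *Assume $\theta\le f\le1$. For large $t$, the only critical point of $F_f(p,\cdot)$ is its maximum $u_p=T_{\varphi_p}^{-1}v_p/\|v_p\|$. The function $\Phi(p)=F_f(u_p)\ge\bar f(p)$ is $C^2$, and*

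$$(1-|p|^2)\nabla\Phi(p)=c(p)\big(\mathrm{Id}+o(1)\big)A(p)\quad\text{as }t\to\infty,$$

*with $c(p)$ between two positive constants.*

**Proof.** Apply $T_{\varphi_p}$, so that $p=0$. By Proposition 3.1, the differential of $F_f$ at $u_p$ along a tangent vector $U$ is a positive multiple of $\langle A\cdot x,U\rangle$. It vanishes on the fibre, whose tangent space is orthogonal to $\mathbb H$. Concavity gives uniqueness. The implicit function theorem shows that $u_p$ is $C^1$ in $p$, and hence that $\Phi$ is $C^2$.

Differentiating $\langle u_p,\partial_i\beta_p\rangle=0$ gives

$$\langle\partial_ju_p,\partial_i\beta_p\rangle=\langle\partial_j\beta_p,\partial_i\beta_p\rangle+O(\|u_p-\beta_p\|).$$

At $p=0$, $\partial_i\beta_p$ is a fixed positive multiple of $x_i$. The formula follows. $\square$

**Lemma 4.3.** *There is $\kappa=\kappa(n,\sigma)>0$ with the following property. For each $c_0>\theta$ there is a homotopy $H_s:\{F_1>c_0\}\to\{F_1>c_0\}$, with paths of bounded length, from the identity to a map $u\mapsto\beta_{\pi(u)}$. The map $\pi$ is $C^1$ with bounded differential, and $\pi(p,z)=p$ for $\|z\|$ uniformly small. If $\theta^{3/4}\le m\le\theta^{1/2}$, $m\le f\le1$ and $F_f(u)\ge\theta^{3/4}$, then*

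$$(4.3.1)\qquad F_f(H_su)\ge(m+\kappa)F_f(u).$$

**Proof.** By Lemma 4.1 and Ekeland's principle, $\{F_1\ge1-2\nu\}\subset\mathcal U$ for some $\nu=\nu(n,\sigma)>0$. Also $|\nabla F_1|$ is bounded below on $\{c_0\le F_1\le1-\nu\}$.

Follow the flow of $\chi(F_1)\nabla F_1$, where the cut-off $\chi$ equals $1$ below $1-2\nu$ and $0$ above $1-\nu$. After a fixed time all points lie in $\mathcal U$. Then shrink $z$ linearly to $0$. This defines $H_s$ and $\pi$, with the stated regularity.

Suppose $F_1(u)\ge\theta^{3/4}$. In the first stage, the length travelled is at most $C$ times the increase of $F_1$. In the second, by concavity, its square is. So $\Delta=F_1(H_su)-F_1(u)\ge0$ satisfies $\|H_su-u\|^2\le C\Delta$ with $C=C(n,\sigma)$. Since $mF_1\le F_f\le F_1$,

$$F_f(H_su)\ge\max\big\{F_f(u)-C\sqrt\Delta,\ m(F_f(u)+\Delta)\big\}.$$

There is $\Delta_0(n,\sigma)>0$ such that, for $\Delta\le\Delta_0$, the first term is at least $\frac12(1+\theta^{1/2})F_f(u)$. For $\Delta\ge\Delta_0$ the second is at least $m(1+\Delta_0)F_f(u)$. $\square$

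## §5. Proof of Theorem 1.1 and of Corollary 1.2.

In case (b), $A$ is continuous on $B$. By (3.1.2) and $(A3)$ it has a zero, and we are done.

For case (a), fix $m\in(\theta^{3/4},\theta^{1/2})$ with $m(m+\kappa)>\theta$. Put $\mu=1/m>2^{\sigma/(n-2\sigma)}$, and normalize $m\le f\le1$. Choose levels

$$\theta^{3/4}<c_1<m,\qquad \theta<c_0<c_2<\min\{c_1,(m+\kappa)c_1\},$$

and take $\pi$ from Lemma 4.3. Assume that $(E)$ has no solution.

*Step 1: a penalized functional.* Let $\mathcal V=\{\|z\|<r',\ d(p)\ge D_0\}$. We choose $r'$ so that $\pi=p$ on $\mathcal V$, and then $D_0$ so that Lemma 4.2 applies and $u_p\in\mathcal V$ for $d(p)\geq D_0$. By Lemma 4.1,

$$|\nabla F_f|\ge s_0>0\quad\text{on }\{F_f\ge c_0\}\setminus\mathcal V .$$

Also $\Phi$ has no critical point in $\{d\ge D_0\}$.

Let $\varepsilon>0$ be small. Choose $D=\log t_j>D_0$ so large that the hyperbolic gradients of $\log\Phi$ and $\log\bar f$ have norm less than $\varepsilon/2$ on $\{d\ge D\}$. Take $\vartheta\in C^2(B)$ with

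$$\vartheta=0\ \text{ for }d\le D,\qquad 0<\vartheta\le2\varepsilon\ \text{ for }D<d<D+1,\qquad \vartheta=\varepsilon(d-D)\ \text{ for }d\ge D+1,$$

and $|\nabla\vartheta|\le3\varepsilon$. The critical points of $\Psi=\log\Phi-\vartheta$ lie in a compact subset of $\{D<d<D+1\}$. After a small perturbation of $\vartheta$ they are non degenerate. On $\{F_1>c_0\}$ define

$$\tilde F=F_f\,e^{-\vartheta\circ\pi},\qquad N_i=\{\tilde F\ge c_i\}\quad(i=1,2).$$

The sets $N_i$ are closed in $\Sigma$, and $\pi$ is bounded on them.

For $\varepsilon$ small compared with $s_0$, $|\nabla\tilde F|$ is bounded below on $N_2\setminus\mathcal V$. On $\mathcal V$ we have $\tilde F=F_f(p,z)e^{-\vartheta(p)}$, which is concave in $z$, uniformly for bounded $p$. Hence $\tilde F$ satisfies the Palais-Smale condition on $N_2$. Its critical points there are the $u_p$ with $\nabla\Psi(p)=0$. They are non degenerate, their indices for $-\tilde F$ equal those for $-\Psi$, and their levels are at least $me^{-2\varepsilon}>c_1$.

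By Morse theory [5], $N_1$ is a deformation retract of $N_2$, and its Euler characteristic is the sum of the indices of the zeros of $-\nabla\Psi$. This field points outward on $\{d=D+1\}$. On $\{d=D\}$ it is homotopic to $-G$, by Lemma 4.2 and (3.1.2). Therefore

$$(5.0.1)\qquad \chi(N_1)=1-\deg(-G,\{t<t_j\},0).$$

*Step 2: $N_1$ is contractible.* Let $u\in N_1$. Along $H_su$ the function $\vartheta\circ\pi$ varies by $O(\varepsilon)$. So (4.3.1) gives

$$\tilde F(H_su)\ge(m+\kappa)c_1e^{-C\varepsilon}>c_2 .$$

Next move $\beta_{\pi(u)}$ to $\beta_0$ along the radius. The value $\tilde F(\beta_p)=\bar f(p)e^{-\vartheta(p)}$ increases while $d\ge D+1$, and is at least $me^{-2\varepsilon}$ afterwards.

The inclusion $N_1\subset N_2$ is thus null-homotopic. It is also a homotopy equivalence, so $\chi(N_1)=1$. Now (5.0.1) contradicts $(A3)$. This proves Theorem 1.1. $\square$

Under $(ND)$, Lemma 2.1 gives $|G|\ge c(|\nabla f(P)|t^{-1}+t^{-2})$ for large $t$, and $e^2=o(|G|)$. So $(A2)$ holds. On large spheres $G$ is homotopic to $\nabla f(P)+\Delta_hf(P)P$. For a Morse function, the index formula for vector fields on a manifold with boundary (see also [6]) gives

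$$\deg(-G)=1-\sum_{\nabla f(P)=0,\ \Delta_hf(P)>0}(-1)^{n-m(P,f)} .$$

This proves Corollary 1.2. $\square$

**Remark 5.1.** For $\sigma=2$, the proof of Lemma 2.1 gives $t^{-2}$ in place of $t^{-3/2}$. Since $|\nabla f(P)|/t\le C(|G|+t^{-2})$, we get $e^2\le C(|G|^2+t^{-4})$. Hence $|G|\ge Ct^{-\alpha}$ with $\alpha<4$ implies $(A2)$.

## §6. Symmetry and a Harnack inequality.

Let $u$ solve $(E)$ and put $V=fu^{\tau-1}$. Evaluating $u=I(Vu)$ at a minimum point of $u$ in a closed ball $B_\rho$ gives

$$(6.0.1)\qquad \int_{B_\rho}fu^\tau\le C\rho^{n-2\sigma}\min_{B_\rho}u,\qquad \int_{B_\rho}V\le C\rho^{n-2\sigma},$$

with $C=C(n,\sigma)$.

Write $x=(x_1,x'',x_{n+1})$, and use stereographic coordinates $\xi=(s,y)\in\mathbb R\times\mathbb R^{n-1}$ given by

$$x=(1-|\xi|^2,\,2y,\,2s)/(1+|\xi|^2).$$

With $\gamma=\frac{n-2\sigma}2$, the function $U=(2/(1+|\xi|^2))^\gamma u\in L^q(\mathbb R^n)$ solves $U=c\,|\xi|^{2\sigma-n}*(fU^\tau)$. The analogue of (6.0.1) holds for $U$.

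**Lemma 6.1.** *Assume that $f$ depends only on $s$ and $|y|$, and is strictly decreasing in $|y|$ for $s\ne0$. Then $U$ depends only on $s$ and $|y|$, and is non-increasing in $|y|$.*

**Proof.** We use moving planes in integral form, as in [8]. Fix a unit vector $\omega\in\mathbb R^{n-1}$ and $\lambda>0$. Let $S_\lambda=\{y\cdot\omega>\lambda\}$, and denote composition with the reflection in $\partial S_\lambda$ by a subscript $\lambda$. On $S_\lambda$,

$$U-U_\lambda=\int_{S_\lambda}K_\lambda(\cdot,\xi')\,(fU^\tau-f_\lambda U_\lambda^\tau)(\xi')\,d\xi',\qquad 0<K_\lambda\le c|\xi-\xi'|^{2\sigma-n},$$

and $f<f_\lambda$ almost everywhere. Let $E_\lambda=S_\lambda\cap\{U>U_\lambda\}$. The Hardy-Littlewood-Sobolev inequality gives

$$\|U-U_\lambda\|_{L^q(E_\lambda)}\le C\|U\|_{L^q(E_\lambda)}^{\tau-1}\|U-U_\lambda\|_{L^q(E_\lambda)} .$$

So $E_\lambda$ is empty for large $\lambda$. If $E_{\lambda_0}$ is empty and $\lambda_0>0$, the identity gives $U<U_{\lambda_0}$ in $S_{\lambda_0}$. Then $\|U\|_{L^q(E_\lambda)}\to0$ as $\lambda\to\lambda_0$, so $E_\lambda$ is empty for $\lambda$ near $\lambda_0$. Hence $U\le U_\lambda$ in $S_\lambda$ for all $\lambda\ge0$ and all $\omega$. $\square$

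**Lemma 6.2.** *Assume moreover that $\sigma>\frac12$. Along a curve of length at most $L$ for the metric $|dx|/|x''|$, the function $|x''|^\gamma u$ varies by a factor at most $C(n,\sigma,L)$.*

**Proof.** We have $|dx|/|x''|=|d\xi|/|y|$ and $|x''|^\gamma u=|y|^\gamma U$. So it suffices to show that $U\le CU(\xi_0)$ on $B(\xi_0,r/8)$, where $r=|y_0|$.

Let $\xi\in\Omega=B(\xi_0,r/4)$ and $\rho\le r/8$. Since $W=fU^{\tau-1}$ is non-increasing in $|y|$,

$$\int_{B(\xi,\rho)}W\le C(\rho/r)^{n-1}\int_{|s'-s|<r,\ |y'|<r/2}W\le C\rho^{n-1}r^{1-2\sigma}.$$

Split the integral equation into $B(\xi,\rho)$ and its complement. Sum dyadically on the ball, and compare the kernel with the one at $\xi_0$ on the complement. This gives

$$U(\xi)\le C(\rho/r)^{2\sigma-1}\sup_{B(\xi,\rho)}U+C(r/\rho)^{n-2\sigma}U(\xi_0).$$

Take for $\xi$ a maximum point of $\mathrm{dist}(\cdot,\partial\Omega)^{n-2\sigma}U$, and for $\rho$ a small fixed multiple of $\mathrm{dist}(\xi,\partial\Omega)$. The first term is then absorbed, and the bound follows. $\square$

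## §7. Proof of Theorems 1.3 and 1.4.

**Proof of Theorem 1.3.** Write $f=e^{c\Psi}$, where now $\Psi=-(1-x_{n+1}^2)(1-\eta x_1)$. For small $\eta>0$, $\Psi$ has four critical points, all non degenerate. They are the maxima $\pm e_{n+1}$, the minimum $-e_1$, and the saddle $e_1$, where $\Delta_h\Psi=n\eta-2(1-\eta)<0$. So $(ND)$ holds and the sum in (1.2.1) is $2(-1)^n$. Both factors of $-\Psi$ increase with $|y|$, so section 6 applies.

Suppose $u$ is a solution. Let $\delta$ be the distance to the set of the four critical points, and put

$$F=fu^\tau,\qquad w_0=x_{n+1}^2(1-x_{n+1}^2),\qquad \mathcal A=\int\delta^2fu^q .$$

Constants below are independent of $c$, $\eta$ and $u$.

*Step 1: $\mathcal A\le C\int w_0fu^q$.* Write $x=(\omega\cos\phi,\sin\phi)$ with $\omega\in\mathbb S^{n-1}$, and let $r=|\omega''|$. Where $|\phi|\ge r/2$ we have $\delta^2\le Cw_0$.

Now fix $\omega$. By Lemma 6.2, the values of $u$ on $\{|\phi|\le r\}$ are comparable, and $f$ increases with $|\phi|$. So the integral of $\delta^2fu^q$ over $\{|\phi|\le r/2\}$ is at most $C$ times that of $w_0fu^q$ over $\{r/2\le|\phi|\le r\}$. Integrate in $\omega$.

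*Step 2: an identity of Kazdan-Warner type.* The function $F$ is a critical point of

$$\frac\tau q\int f^{-1/\tau}F^{q/\tau}-\frac12\int F\,IF .$$

Vary it by $(F\circ\psi_t)|\det d\psi_t|^{\tau/q}$, where $\psi_t$ is the flow of a smooth vector field $Y$. Changing variables and differentiating at $t=0$, we obtain

$$(7.0.1)\qquad \int(Y\cdot\nabla f)u^q=C_{n,\sigma}\iint\frac{k_Y(x,x')F(x)F(x')}{|x-x'|^{n-2\sigma}},$$

where

$$k_Y=(n-2\sigma)\frac{(Y(x)-Y(x'))\cdot(x-x')}{|x-x'|^2}-\frac{\mathrm{div}Y(x)+\mathrm{div}Y(x')}q .$$

The function $k_Y$ is bounded. It vanishes when $Y$ agrees with one and the same conformal field near $x$ and $x'$.

Build $Y$ with a partition of unity from the following fields:

- $\nabla(x\cdot a)$ on a small cap around $a=\pm e_{n+1}$;
- $-\nabla(x\cdot a)$ on a small cap around $a=\pm e_1$;
- $x_{n+1}\nabla x_{n+1}$ away from the four points.

Each field satisfies $Y\cdot\nabla x_{n+1}^2\ge w_0$ where it is used. Both $Y$ and $\nabla\big(x_1(1-x_{n+1}^2)\big)$ vanish at the four points. Hence $Y\cdot\nabla\Psi\ge w_0-C\eta\delta^2$. By Step 1, for small $\eta$ the left side of (7.0.1) is at least $c\mathcal A/C$.

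Let $N$ be the union of four smaller caps on which $Y$ is conformal. On the right side of (7.0.1), the pairs with a point outside $N$ contribute at most $C\int_{\mathbb S^n\setminus N}Fu\le C\mathcal A$. Pairs in the same cap contribute nothing, and pairs in different caps at most $C(\int F)^2$. Thus

$$(7.0.2)\qquad c\mathcal A\le C\mathcal A+C\Big(\int F\Big)^2 .$$

*Step 3: estimate of $\int F$.* Let $F_\rho$ be the integral of $F$ over the part of the shell $\{\rho/2<\delta\le\rho\}$ nearest to a given critical point $a$, with $\rho$ dyadic. By Cauchy-Schwarz and (6.0.1),

$$F_\rho^2\le C\mathcal A\rho^{n-2\sigma-2}.$$

If $n>2\sigma+2$, summing gives $\int F\le C\sqrt{\mathcal A}$.

If $n=2\sigma+2$, the shells with $\rho\ge c^{-1/2}$ contribute at most $C\sqrt{\mathcal A}\log c$. On the others $f$ is comparable to $f(a)$. Multiplying $f$ and $u$ by constants leaves $F_\rho/\sqrt{\mathcal A}$ unchanged, so we may assume $f(a)=1$. Then (6.0.1) gives $\min_{B(a,\rho)}u\le C/\rho$, and hence $F_\rho\le C\rho$. Hölder's inequality gives $F_\rho\le C\rho(\sqrt{\mathcal A}/\rho)^{1+2\sigma/n}$. The dyadic sum of the smaller of these two bounds is at most $C\sqrt{\mathcal A}$.

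In both cases (7.0.2) yields $c\le C\log^2c$, which is false for large $c$. $\square$

**Proof of Theorem 1.4.** The lower bound is Corollary 1.2. By Theorem 1.3, $\mu^*(n)$ is finite for each $n\ge6$, so it remains to treat large $n$. For an absolute constant $M$ to be chosen, take

$$f=\exp\Big(\frac M{n-4}\cdot\frac{nx_{n+1}^2}{1+(n-1)x_{n+1}^2}\Big),\qquad \frac{\max f}{\min f}=e^{\frac M{n-4}} .$$

The critical set consists of the poles, which are non degenerate maxima, and the equator, where $\Delta_hf<0$. So $(ND)$ holds. A $C^2$-small Morse perturbation does not change the degree, and the formula of section 5 gives $\deg(-G)=-1$.

Suppose $u$ is a solution. Lemma 6.1 applies with any point of the equator as $e_1$, so $u$ depends only on $x_{n+1}=\tanh s$. Up to a constant factor, $w=(\cosh s)^{-\gamma}u$ solves

$$Lw:=w''''-aw''+bw=fw^\tau\ \text{ on }\mathbb R,\qquad a=\gamma^2+\frac{n^2}4,\quad b=\frac{\gamma^2n^2}4 .$$

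Both $w$ and its derivatives decay exponentially. Set

$$R=\sqrt{1+n\sinh^2s},\qquad \psi=\frac{\sqrt n\sinh s}R,\qquad \zeta=\psi'=\frac{\sqrt n\cosh s}{R^3}.$$

Then $f=\exp(qM\psi^2/2n)$. All derivatives of $\sqrt n\sinh s$ are bounded by $\sqrt nR$. So, with absolute constants,

$$|\psi^{(i)}|\le C_in^{i/2},\qquad |\zeta^{(i)}|\le C_in^{i/2}\zeta,\qquad \zeta\ge\sqrt n(1-\psi^2)^{3/2}.$$

Multiply the equation by $\psi w'$, integrate, and replace $fw^q$ by $wLw$. Since $\frac12-\frac1q=\frac2n$, we find

$$\int\Big(\psi w'+\frac\zeta2w\Big)Lw+\int j\,wLw=0,\qquad j=\frac{M\psi^2-2}n\,\zeta .$$

After integration by parts this becomes

$$0=\int(2\zeta+j)w''^2+\int\Big(a(\zeta+j)-\frac32\zeta''-2j''\Big)w'^2+\int\Big(bj-\frac a4\zeta''-\frac a2j''+\frac14\zeta''''+\frac12j''''\Big)w^2 .$$

For $n\ge M$ we have $|j^{(i)}|\le C_in^{i/2}\zeta$. Moreover $a\sim n^2/2$ and $b\sim n^4/16$. For large $n$ the first integral is non-negative, and dividing the others by $n^3$ gives

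$$(7.0.3)\qquad \int\zeta\Big(\frac{w'^2}{8n}+\Big(\frac M{32}\psi^2-C_0\Big)w^2\Big)\le0,$$

with $C_0$ absolute. On the other hand,

$$(\zeta\psi)'\ge\sqrt n\,\zeta(1-C|\psi|)\ge\sqrt n\,\zeta\big(\tfrac12-C'\psi^2\big).$$

Expanding $\int\zeta(w'/\sqrt n+K\psi w)^2\ge0$ for a constant $K>0$, we get

$$\int\zeta\frac{w'^2}n\ge\int\zeta\Big(\frac K2-(K^2+C'K)\psi^2\Big)w^2 .$$

With $K=32C_0$ and $M=4(K^2+C'K)$, this contradicts (7.0.3). $\square$

## §8. Proof of Theorem 1.5.

Let $n=5$ and $\sigma=2$. We use stereographic coordinates $y\in\mathbb R^5$ and identify $B$ with the half-space of points $(y_0,\ell)$, $\ell>0$. Up to a rotation, $\varphi_p(y)=y_0+\ell y$. For a function $k$, the components of $5G_k$ in the corresponding frame are $G_k'=\ell\nabla_{y_0}\bar k$ and $G_k''=\ell\partial_\ell\bar k$. In this section $\Delta=\sum\partial_i^2$.

For bounded $(y_0,\ell)$, Taylor's formula gives

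$$(8.0.1)\qquad G_k'=\ell\nabla k(y_0)+O(\ell^3),\qquad G_k''=b_1\ell^2\Delta k(y_0)+b_2\ell^4\Delta^2k(y_0)+\ell^5B_k(y_0,\ell),$$

with $b_1,b_2>0$. The function $B_k$ is continuous up to $\ell=0$, where it is a positive multiple of $\int R(y)|y|^{-10}dy$. Here $R=O(\min(|y|^6,|y|^4))$ is the even part of the Taylor remainder of order four at $y_0$.

Let $\chi$ be a radial cut-off equal to $1$ near $0$. Set

$$m=\frac{|y|^6}{(1+|y|^2)^3},\qquad Q=5y_1^2-|y|^2,\qquad k_s=m+\delta\chi Q-s\varepsilon^2\chi|y|^4\quad(0\le s\le1),$$

and $k=k_1$, $f=1+\varepsilon k$. We fix $\delta$ small, and then take $\varepsilon$ small.

*Step 1: estimates of $G$.* We have $B_m(0,0)>0$ and $\Delta Q=0$. Near $0$, $\Delta m\ge c|y|^4$ and $\Delta^2m\ge0$. So on a fixed small set $\Omega=\{|y_0|\le\rho,\ \ell\le\rho\}$,

$$(8.0.2)\qquad G_{k_s}''\ge c(\ell^5+\ell^2|y_0|^4)-Cs\varepsilon^2(\ell^2|y_0|^2+\ell^4).$$

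Since $y\cdot\nabla m>0$ for $y\ne0$, the map $G_m$ has no zero. Apart from $0$, the only critical point of $m$ is a non degenerate maximum at infinity. By Lemma 2.1, outside $\Omega$ we have

$$(8.0.3)\qquad |G_m|\ge c\Big(\frac{|\nabla m(P)|}t+\frac1{t^2}\Big),\qquad |G_{k_s}-G_m|\le\tfrac12|G_m|,\qquad e^2\le C\varepsilon^2|G_m| .$$

Finally, fix $\rho_1<\rho$, depending on $\delta$, such that $\nabla k_s$ is $C^1$-close to the invertible linear map $\delta\nabla Q$ on $\{|y|\le\rho_1\}$.

*Step 2: the degree.* Let $\ell\to0$ with $\varepsilon$ fixed. For $\rho_1\le|y_0|\le\rho$, (8.0.2) gives $G''_{k_s}\ge c\ell^2$. For $C\ell^2\le|y_0|\le\rho_1$, (8.0.1) gives $|G'_{k_s}|\ge c\ell^3$. For $|y_0|\le C\ell^2$ it gives $G_k''\le-c\varepsilon^2\ell^4$. Together with (8.0.3), this proves $|G_f|\ge C_ft^{-4}$ for large $t$.

By Step 1, $G_{k_0}$ has no zero, so its degree is $0$. Consider the homotopy $G_{k_s}$ on a large sphere. It can vanish only where $|y_0|\le\rho_1$. There $\ell^{-1}G'_{k_s}$ is $C^1$-close to $\nabla k_s$, and by evenness its only zero is $y_0=0$, which is non degenerate. At that point $G''_{k_s}$ is affine in $s$ and changes sign. The homotopy thus has exactly one zero, a non degenerate one, and $\deg G_f=\pm1$.

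*Step 3: every solution comes from a zero of $A$.* We use the compactness theorem of Jin-Li-Xiong [13, Theorem 1.7 of the arXiv version], with $\beta=3/2$. For $n=5$, $\sigma=2$ it states that if $f_i\to1$ in $C^2$ and $u_i$ are corresponding solutions, then along a subsequence either $(u_i)$ is bounded, or $T_{\varphi_i}u_i\to1$ uniformly for some conformal maps $\varphi_i$. In the first case a subsequence converges to an element of $\mathcal Z$, so the second conclusion holds too.

By the equation the convergence also holds in $H^2$. After a small change of $\varphi_i$ we may then assume $T_{\varphi_i}u_i\perp\mathbb H$. By uniqueness in Proposition 3.1, for small $\varepsilon$ any solution is a multiple of $T_{\varphi_p}^{-1}v_p$ for some $p$ with $A(p)=0$.

*Step 4: $A$ has no zero.* Suppose $A(p)=0$. By (3.1.1), $\varepsilon|G_k|\le Ce^2$, so (8.0.3) forces $p\in\Omega$. There $e\le C\varepsilon(\ell|\nabla k(y_0)|+\ell^2)$. The first formula in (8.0.1) then gives $|\nabla k(y_0)|\le C\ell^2$, whence $e\le C\varepsilon\ell^2$. Now (8.0.2) gives $|y_0|^4\le C\varepsilon$. So $|y_0|\le\rho_1$, and therefore $|y_0|\le C\ell^2$.

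Put $K(y)=k(y_0+\ell y)$. The function $y\cdot\nabla K$ is uniformly bounded, and in $L^{10/9}(\mathbb S^5)\subset H^{-2}$,

$$K-K(0)=\delta\ell^2Q+O(\ell^3),\qquad y\cdot\nabla K=2\delta\ell^2Q+O(\ell^3).$$

The function $Q$ is orthogonal to the constants and to $\mathbb H$. So $W=(\mathcal P-\tau)^{-1}Q$ is well defined, and $\int QW>0$. The function $z=v_p-1$ satisfies $\|z\|_\infty\le C\varepsilon$, $\|z\|\le C\varepsilon\ell^2$, and

$$(1-\tau\Pi I)z=\Pi I\big((g_p-1)(1+z)^\tau+N(z)\big).$$

Hence $z=\varepsilon\delta\ell^2W+O(\varepsilon\ell^3+\varepsilon^2\ell^2)$ in $H^2$. The Kazdan-Warner identity for the field $y\cdot\nabla$ now reads

$$0=\int(y\cdot\nabla K)v_p^q=G_k''+2q\varepsilon\delta^2\ell^4\int QW+O(\varepsilon\ell^5+\varepsilon^2\ell^4).$$

By (8.0.2) the right side is positive for small $\varepsilon$. This contradiction proves Theorem 1.5. $\square$

## References

[1] A. Bahri, J.-M. Coron, *The scalar-curvature problem on the standard three-dimensional sphere*, J. Funct. Anal. 95 (1991).

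[2] W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality*, Ann. of Math. 138 (1993).

[3] G. Bianchi, *Non-existence and symmetry of solutions to the scalar curvature equation*, Comm. Partial Differential Equations 21 (1996).

[4] G. Bianchi, H. Egnell, *An ODE approach to the equation $\Delta u+Ku^{(n+2)/(n-2)}=0$ in $\mathbb R^n$*, Math. Z. 210 (1992).

[5] K.-C. Chang, *Infinite dimensional Morse theory and multiple solution problems*, Birkhäuser, 1993.

[6] S.-Y. A. Chang, M. Gursky, P. Yang, *The scalar curvature equation on 2- and 3-spheres*, Calc. Var. 1 (1993).

[7] S.-Y. A. Chang, P. Yang, *A perturbation result in prescribing scalar curvature on $S^n$*, Duke Math. J. 64 (1991).

[8] W. Chen, C. Li, B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006).

[9] X. Chen, X. Xu, *The scalar curvature flow on $S^n$: perturbation theorem revisited*, Invent. Math. 187 (2012).

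[10] Z. Djadli, A. Malchiodi, M. Ould Ahmedou, *Prescribing a fourth order conformal invariant on the standard sphere, Part I: a perturbation result*, Commun. Contemp. Math. 4 (2002).

[11] Z. Djadli, A. Malchiodi, M. Ould Ahmedou, *Prescribing a fourth order conformal invariant on the standard sphere, Part II: blow up analysis and applications*, Ann. Sc. Norm. Super. Pisa (5) 1 (2002).

[12] P. Gérard, *Description du défaut de compacité de l'injection de Sobolev*, ESAIM Control Optim. Calc. Var. 3 (1998).

[13] T. Jin, Y. Y. Li, J. Xiong, *The Nirenberg problem and its generalizations: a unified approach*, Math. Ann. 369 (2017); arXiv:1411.5743.

[14] Y. Y. Li, *Prescribing scalar curvature on $S^n$ and related problems, Part I*, J. Differential Equations 120 (1995).

[15] Y. Y. Li, *Remark on some conformally invariant integral equations: the method of moving spheres*, J. Eur. Math. Soc. 6 (2004).

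[16] Y. Y. Li, L. Nguyen, B. Wang, *The axisymmetric $\sigma_k$-Nirenberg problem*, arXiv:2106.04504.

[17] A. Malchiodi, M. Mayer, *Prescribing Morse scalar curvatures: pinching and Morse theory*, arXiv:1909.03190.

[18] Z. Tang, N. Zhou, *New existence results for prescribed fractional $Q$-curvatures problem on $\mathbb S^n$ under pinching conditions*, arXiv:2203.12150.
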